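\documentclass[leqno]{article}

\title{The exact order of simultaneous approximation by Bernstein polynomials with integer coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{amsmath,amsthm,amsfonts}
\allowdisplaybreaks[1]

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{\bf Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}

\begin{document}

\maketitle

\begin{abstract}
We determine, for each sufficiently large degree $n$, the order of the uniform error with which the derivatives of the Bernstein polynomials with integer coefficients approximate those of the function. It is given by moduli of smoothness of the function from which two boundary layers of a universal shape have been subtracted. The estimate is two-sided, and it can be smaller than the known direct estimate by a factor of almost $n$. We also prove a two-term strong converse inequality and identify the saturation class. The main tool is a one-term strong converse inequality for the derivatives of every order of the classical Bernstein polynomials, previously known up to order six.
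\end{abstract}

\noindent
{\footnotesize {\sl AMS} {\it classification}: 41A10, 41A25, 41A27, 41A28, 41A29, 41A36, 41A40.}

\section{Main results}

For $f\in C[0,1]$ and $n\in\N_+$, the Bernstein polynomial of $f$ is
\[
B_nf(x):=\sum_{k=0}^n f\left(\frac kn\right)p_{n,k}(x),\quad p_{n,k}(x):=\binom nk x^k(1-x)^{n-k}.
\]
Replacing each number $f(k/n)\binom nk$ by its integer part gives Kantorovich's polynomial $\widetilde B_n(f)$ \cite{Ka}. Replacing it by a nearest integer, with ties broken in any way, gives the polynomial $\widehat B_n(f)$ studied by Draganov \cite{Dr:Int}. Both have integer coefficients, and both tend uniformly to $f$ if $f(0),f(1)\in\Z$. We let $\cB_n$ stand for either operator, fix $s\in\N_+$, and study
\[
\cE_n(f):=\|(\cB_n(f))^{(s)}-f^{(s)}\|,\quad f\in C^s[0,1],
\]
where $\|\cdot\|$ is the sup-norm on $[0,1]$. The letter $c$ denotes positive constants that depend only on $s$, and $A\sim B$ means $c^{-1}A\le B\le cA$.

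Let $\omega_1(F,t)$ be the modulus of continuity of $F\in C[0,1]$. With $\varphi(x):=\sqrt{x(1-x)}$, let $\omega_\varphi^2(F,t)$ be the Ditzian-Totik modulus \cite{Di-To}, that is, the supremum of $|F(x+u\varphi(x))-2F(x)+F(x-u\varphi(x))|$ over $0<u\le t$ and $x\pm u\varphi(x)\in[0,1]$. We put
\[
\Omega_n(F):=\omega_\varphi^2(F,n^{-1/2})+\omega_1(F,n^{-1}).
\]
This seminorm vanishes on constants, and $\Omega_n(F)\le 6\|F\|$. By \cite[Corollary 1.6]{Dr:2015}, for all $f\in C^s[0,1]$ and $n\in\N_+$,
\begin{equation}\label{dirB}
\|(B_nf)^{(s)}-f^{(s)}\|\le c\left(\Omega_n(f^{(s)})+\frac{\kappa}{n}\,\|f^{(s)}\|\right),
\end{equation}
where $\kappa:=0$ if $s=1$, and $\kappa:=1$ if $s\ge2$.

Let $\ell_0(x):=f(0)+xf'(0)$ and $\ell_1(x):=f(1)-(1-x)f'(1)$. We call $f\in C^s[0,1]$ \emph{admissible} if
\[
f(0),f(1),f'(0),f'(1)\in\Z,\qquad f^{(i)}(0)=f^{(i)}(1)=0,\quad i=2,\dots,s,
\]
and, in the case of $\widetilde B_n$ only, there is $n_0\ge s$ such that
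\begin{equation}\label{onesided}
(f-\ell_0)\left(\frac kn\right)\ge0,\quad (f-\ell_1)\left(1-\frac kn\right)\ge0,\quad k=1,\dots,s,\ n\ge n_0.
\end{equation}
For $\widehat B_n$ we set $n_0:=1$. The main result of \cite{Dr:Int} (Theorems 1.1 and 1.2 there) is that for admissible $f$
\begin{equation}\label{old}
\cE_n(f)\le c\left(\Omega_n(f^{(s)})+\frac{\kappa}{n}\,\|f^{(s)}\|+\frac1n\right),\quad n\ge n_0.
\end{equation}
By \cite[Section 3]{Dr:Int}, if $f(0),f(1)\in\Z$ and $\cE_n(f)\to0$, then $f$ is admissible. So the hypotheses cannot be weakened.

Later Draganov \cite{Dr:Conv} proved the weak converse estimate that $\cE_n(f)=O(n^{-\alpha})$ implies $\Omega_n(f^{(s)})=O(n^{-\alpha})$ for $0<\alpha<1$. He also showed that the process is saturated with the rate $1/n$. He left the saturation class open, having settled the case where $f^{(s)}$ is assumed Lipschitz near $0$ and $1$.

We will replace \eqref{old} by a smaller bound, which is also a lower bound for each individual $n$. It involves one special function. Let $\pi_k(y):=e^{-y}y^k/k!$. We show in Lemma~\ref{lemh} that exactly one function $h$ on $[0,\infty)$ satisfies
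\begin{equation}\label{defh}
h(y)=\sum_{k=s+1}^\infty h(k)\,\pi_k(y),\qquad \sup_{y\ge0}|h(y)-y|<\infty.
\end{equation}
It is smooth and positive on $(0,\infty)$, and it is given by the series in \eqref{defw} and \eqref{formh}. We set
\[
f_n(x):=f(x)-\frac{(f-\ell_0)(1/n)}{h(1)}\,h(nx)-\frac{(f-\ell_1)(1-1/n)}{h(1)}\,h(n-nx).
\]
For admissible $f$, let $n_f$ be the least $n\ge\max\{2s+2,n_0\}$ for which $2s^{s+1}\omega_1(f^{(s)},n^{-1})<1$.

\begin{thm}\label{main}
Let $s\in\N_+$ and let $f\in C^s[0,1]$ be admissible. Then for every $n\ge n_f$
\[
\|(\cB_n(f))^{(s)}-f^{(s)}\|+\frac1n\ \sim\ \omega_\varphi^2(f_n^{(s)},n^{-1/2})+\omega_1(f_n^{(s)},n^{-1})+\frac1n.
\]
The constants are independent of $f$ and $n$.
\end{thm}

We always have $\Omega_n(f_n^{(s)})\le c\,\Omega_n(f^{(s)})$ (see \eqref{fnf}), so Theorem~\ref{main} contains \eqref{old} for $n\ge n_f$. If $f$ is not linear, the terms $1/n$ can be dropped for large $n$, with constants depending on $f$ (Remark~\ref{rem}). The gain over \eqref{old} can be very large.

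\begin{thm}\label{gain}
Let $s\in\N_+$, and let $M_n\to\infty$ and $\delta_n\to0$ be positive sequences. There is $f\in C^s[0,1]$, admissible for both operators, such that for infinitely many $n$ and for both operators
\[
\cE_n(f)\le\frac{M_n}{n},\quad\text{whereas}\quad\omega_1(f^{(s)},n^{-1})\ge\delta_n.
\]
\end{thm}

Thus \eqref{old} cannot be reversed, even with a constant depending on $f$. It can be reversed if two degrees are used.

\begin{thm}\label{two}
Let $s\in\N_+$ and let $f\in C^s[0,1]$ be admissible. If $n_f\le n<m\le2n$, then
\[
\Omega_n(f^{(s)})\le\frac{c\,n}{m-n}\left(\cE_n(f)+\cE_m(f)+\frac1n\right).
\]
In particular, $\cE_n(f)+\cE_{2n}(f)+1/n\sim\Omega_n(f^{(s)})+1/n$ for $n\ge n_f$.
\end{thm}

Part (b) of the next corollary answers the question left open in \cite{Dr:Conv}.

\begin{cor}\label{cor}
Let $s\in\N_+$, $f\in C^s[0,1]$ and $f(0),f(1)\in\Z$.
\begin{itemize}
\item[\rm(a)] Let $\psi_n$ decrease to $0$ and $\inf_n n\psi_n>0$. Then $\cE_n(f)=O(\psi_n)$ if and only if $f$ is admissible and $\Omega_n(f^{(s)})=O(\psi_n)$.
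\item[\rm(b)] We have $\cE_n(f)=O(1/n)$ if and only if $f$ is admissible and
\begin{equation}\label{sat}
f^{(s)}\in AC[0,1],\quad f^{(s+1)}\in AC_{loc}(0,1),\quad f^{(s+1)},\,\varphi^2f^{(s+2)}\in L_\infty[0,1].
\end{equation}
\item[\rm(c)] If $f$ is admissible and $\liminf_{n\to\infty}n\,\cE_n(f)<\infty$, then \eqref{sat} holds.
\end{itemize}
\end{cor}

By (c), the sequence $M_n$ in Theorem~\ref{gain} cannot be taken bounded when $n\delta_n\to\infty$.

The lower estimates rest on the following result about the classical operator, which reverses \eqref{dirB}.

\begin{thm}\label{typeA}
Let $s\in\N_+$. For all $f\in C^s[0,1]$ and $n\in\N_+$,
\[
\Omega_n(f^{(s)})+\frac{\kappa}{n}\,\|f^{(s)}\|\le c\,\|(B_nf)^{(s)}-f^{(s)}\|.
\]
\end{thm}

This is a strong converse inequality of type A in the terminology of Ditzian and Ivanov \cite{Di-Iv}. Its counterpart for $s=0$ is due to Knoop and Zhou \cite{Kn-Zh} and Totik \cite{To}, and the case $s=1$ to Gonska and Zhou \cite{Go-Zh}. Draganov proved it for $s\le6$ and large $n$ \cite{Dr:2018}, and for every $s$ with an additional term $\|(B_{Rn}f)^{(s)}-f^{(s)}\|$ on the right, $R$ being a fixed integer \cite{Dr:2015}. His results also allow Jacobi weights, which we do not consider. To our knowledge, the one-term inequality is new for $s\ge7$. Our proof uses compactness, so it gives no numerical value for the constant.

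Several ingredients are borrowed. We distinguish whether an extremal point lies near an end of the interval or not, as do Sang\"uesa \cite{Sa} and Adell and C\'ardenas-Morales \cite{Ad-Ca}. The probabilistic form of $(B_nf)^{(s)}$ and the orthogonality relation behind \eqref{kraw} can be found in \cite{Ad-Ca}. Proving an estimate by rescaling and a Liouville theorem is a standard method for elliptic equations; see Simon \cite{Si}. The comparison of $\cB_n$ with $B_n$ coefficient by coefficient comes from \cite{Ka,Dr:Int}. The functions $w_k$ of Section 3 are Green functions of the critical Galton-Watson process with Poisson offspring, and we estimate them by the classical generating function method \cite{At-Ne}.

\section{Proof of the converse estimate for the Bernstein operator}

We write $\Delta u(k):=u(k+1)-u(k)$. For any numbers $u(k)$ and $j\le N$,
\begin{equation}\label{der}
\Big(\sum_{k=0}^Nu(k)p_{N,k}\Big)^{(j)}=\frac{N!}{(N-j)!}\sum_{k=0}^{N-j}\Delta^ju(k)\,p_{N-j,k}.
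\end{equation}
For $u$ of polynomial growth, the Sz\'asz-Mirakjan operator $Su:=\sum_{k\ge0}u(k)\pi_k$ satisfies
\begin{equation}\label{derS}
(Su)^{(j)}=\sum_{k\ge0}\Delta^ju(k)\,\pi_k,\qquad\text{in particular}\quad(Su)^{(j)}(0)=\Delta^ju(0).
\end{equation}
It maps $e^{-ty}$ to $e^{-(1-e^{-t})y}$. We put $t_0:=1$ and $t_{N+1}:=1-e^{-t_N}$. This sequence decreases to $0$.

Let $n\ge s$, and let $V$ be the sum of $s$ independent random variables uniformly distributed on $[0,1]$. Let $Z$ be independent of $V$ and binomial with parameters $n-s$ and $x$. Set $X_n(x):=(Z+V)/n$ and
\[
T_nF(x):=\E F(X_n(x))=\sum_{k=0}^{n-s}\E F\left(\frac{k+V}{n}\right)p_{n-s,k}(x).
\]
By \eqref{der} and the integral representation of finite differences,
\begin{equation}\label{BT}
(B_nf)^{(s)}=\lambda_nT_nf^{(s)},\qquad\lambda_n:=\prod_{i=0}^{s-1}\left(1-\frac in\right).
\end{equation}
The standard moments of the binomial distribution give
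\begin{equation}\label{mom}
\E X_n(x)-x=\frac{s(1-2x)}{2n},\qquad\E(X_n(x)-x)^6\le c\left(\frac{\varphi^2(x)}n+\frac1{n^2}\right)^3.
\end{equation}
From \eqref{der} we get
\begin{equation}\label{bern}
\|(T_nF)^{(j)}\|\le(2n)^j\|F\|,\qquad\|(T_nG)'\|\le\frac{n-s}{n}\,\|G'\|
\end{equation}
for $F\in C[0,1]$ and $G\in C^1[0,1]$. For $0<x<1$ the binomial theorem gives
\[
\sum_{k=0}^N\frac{p_{N,k}(x+u)\,p_{N,k}(x+v)}{p_{N,k}(x)}=\left(1+\frac{uv}{\varphi^2(x)}\right)^N.
\]
Comparing the coefficients of $u^2v^2$, we find $\sum_k(p_{N,k}'')^2/p_{N,k}=2N(N-1)\varphi^{-4}$. Hence, by Cauchy's inequality,
\begin{equation}\label{kraw}
\varphi^2(x)\,|(T_nF)''(x)|\le\sqrt2\,n\,\big(\E F(X_n(x))^2\big)^{1/2}.
\end{equation}

We need two more well-known facts about $G\in C^2[0,1]$. Since $\varphi^2$ is concave, $|t-u|/\varphi^2(u)\le|t-x|/\varphi^2(x)$ for $u$ between $x\in(0,1)$ and $t\in[0,1]$. Therefore
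\begin{equation}\label{taylor}
|G(t)-G(x)-G'(x)(t-x)|\le\|\varphi^2G''\|\,\frac{(t-x)^2}{\varphi^2(x)},
\end{equation}
and consequently
\begin{equation}\label{smooth}
\Omega_n(G)\le\frac1n\big(\|G'\|+2\|\varphi^2G''\|\big).
\end{equation}
Next, put $DG(x):=\varphi^2(x)G''(x)+s(1-2x)G'(x)$. Then $(\varphi^{2s}G')'=\varphi^{2s-2}DG$. Integrating from the end-point nearer to $x$ gives $|G'(x)|\le2^s\|DG\|/s$. Hence
\begin{equation}\label{emb}
\|G'\|+\|\varphi^2G''\|\le c\,\|DG\|.
\end{equation}

The heart of the matter is the following inequality.

\begin{thm}\label{key}
For all $F\in C[0,1]$ and $n\ge s$ we have $\|DT_nF\|\le c\,n\,\|T_nF-F\|$.
\end{thm}

\begin{proof}[Proof of Theorem~\ref{typeA}]
Put $F:=f^{(s)}$ and $e:=\|(B_nf)^{(s)}-F\|$. If $n<s$, then $e=\|F\|$ and the assertion is clear. Let $n\ge s$. If $s\ge2$, then $1/n\le1-\lambda_n\le c/n$, and \eqref{BT} gives $\|F\|\le e+\lambda_n\|F\|$, so that $\|F\|\le ne$. Thus for every $s$ we have $\kappa\|F\|/n\le e$ and $\|T_nF-F\|\le e+(1-\lambda_n)\|F\|\le ce$. By \eqref{smooth}, \eqref{emb} and Theorem~\ref{key},
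\[
\Omega_n(F)\le6\|F-T_nF\|+\frac cn\,\|DT_nF\|\le ce.\qedhere
\]
\end{proof}

We prepare the proof of Theorem~\ref{key} with a maximum principle, which is used again in Section 3.

\begin{lem}\label{max}
If $u:[0,\infty)\to[0,\infty)$ is bounded, $u(0)=0$ and $u\le Su$, then $u=0$.
\end{lem}

\begin{proof}
Let $M:=\sup u$. Then $u(y)\le Su(y)\le M(1-e^{-y})$. Applying $S$ repeatedly, we get $u(y)\le M(1-e^{-t_Ny})$ for every $N$. Let $N\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{key}]
Suppose the assertion is false. Then there is a sequence of pairs $(n,F)$, whose index we suppress, such that $G:=T_nF$ satisfies
\[
\|DG\|=n,\qquad\|G-F\|\to0.
\]
All limits below are taken along this sequence or its subsequences. By \eqref{emb},
\begin{equation}\label{apriori}
\|G'\|+\|\varphi^2G''\|\le cn.
\end{equation}
Since $G-T_nG=T_n(F-G)$, inequalities \eqref{bern} and \eqref{kraw} give
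\begin{equation}\label{small}
\sum_{j=0}^2n^{-j}\|(G-T_nG)^{(j)}\|+n^{-1}\|\varphi^2(G-T_nG)''\|\to0.
\end{equation}

If $n$ were constant along a subsequence, then \eqref{bern} and \eqref{small} would give $\|G'\|\le(1-s/n)\|G'\|+o(1)$, and so $\|G'\|\to0$. As the polynomials $G$ would have bounded degree, this would force $\|DG\|\to0$. Hence $n\to\infty$.

Choose $z$ with $|DG(z)|=n$. Both $T_n$ and $D$ commute with the reflection $x\mapsto1-x$, so we may assume that $z\le1/2$. We may also assume that $nz$ is either bounded or tends to infinity. In each case we will reach the contradiction $DG(z)=o(n)$.

\medskip
\emph{Case 1: $nz$ is bounded.} Put $\gamma_n(y):=G(y/n)-G(0)$ for $0\le y\le n$. By \eqref{apriori}, $|\gamma_n'|\le c$. So, along a subsequence, $\gamma_n$ converges locally uniformly to a Lipschitz function $\gamma$ on $[0,\infty)$ with $\gamma(0)=0$.

Fix $y\ge0$, and let $Y_y$ be a Poisson variable with mean $y$, independent of $V$. The variables $nX_n(y/n)$ converge in distribution to $Y_y+V$, and their sixth moments are bounded by \eqref{mom}. Hence $\|T_nG-G\|\to0$ yields
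\begin{equation}\label{pois}
\gamma(y)=\E\gamma(Y_y+V),\quad y\ge0.
\end{equation}
The right side is $S$ applied to the sequence $\E\gamma(k+V)$. Thus $\gamma$ is smooth, and \eqref{derS} gives $\gamma'(y)=\E\gamma'(Y_y+V+U)$, where $U$ is a further independent variable uniform on $[0,1]$.

Let $\mu(t):=\sup_{y\ge0}|\gamma'(y+t)-\gamma'(y)|$. This function is bounded and $\mu(0)=0$. The variable $Y_{y+t}$ is distributed as the sum of $Y_y$ and an independent Poisson variable with mean $t$. It follows that $\mu\le S\mu$, and Lemma~\ref{max} gives $\mu=0$. So $\gamma(y)=\alpha y$ for some $\alpha$. Now \eqref{pois} reads $\alpha y=\alpha(y+s/2)$, whence $\gamma=0$.

Put $u_n(k):=\E\gamma_n(k+V)$. By \eqref{der}, for $j=1,2$,
\[
n^{-j}|(T_nG)^{(j)}(z)|\le\sum_{k=0}^{n-s-j}|\Delta^ju_n(k)|\,p_{n-s-j,k}(z).
\]
Here $|\Delta^ju_n(k)|\le c$, and $\Delta^ju_n(k)\to0$ for each fixed $k$. Also $\sum_{k>K}p_{n-s-j,k}(z)\le nz/K$ for every $K$. So the sum tends to $0$. By \eqref{small}, $G'(z)=o(n)$ and $G''(z)=o(n^2)$. Since $\varphi^2(z)=O(1/n)$, we get $DG(z)=o(n)$.

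\medskip
\emph{Case 2: $nz\to\infty$.} Put $\sigma:=\varphi(z)/\sqrt n$. Then $\sigma/z\to0$ and $n\sigma\to\infty$. The functions
\[
\gamma_n(y):=G(z+\sigma y)-G(z)-\sigma yG'(z)
\]
are defined on intervals that exhaust $\R$. By \eqref{taylor} and \eqref{apriori}, $|\gamma_n(y)|\le cy^2$ on the whole domain. We have $\varphi(z+\sigma y)/\varphi(z)\to1$ locally uniformly in $y$, so the $\gamma_n''$ are bounded on compact sets, again by \eqref{apriori}. Passing to a subsequence, we may assume that $\gamma_n\to\gamma$ locally uniformly on $\R$ and that
\begin{equation}\label{drift}
\frac{s(1-2z)}{2n}\,G'(z)\to\tau\in\R.
\end{equation}

Fix $y\in\R$ and put $\xi_n(y):=(X_n(z+\sigma y)-z)/\sigma$. Since $n\varphi^2(z)\to\infty$, the central limit theorem shows that $\xi_n(y)$ converges in distribution to $y+\xi$, where $\xi$ is standard normal. The sixth moments of $\xi_n(y)$ are bounded by \eqref{mom}. Also by \eqref{mom},
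\[
(T_nG-G)(z+\sigma y)=\E\gamma_n(\xi_n(y))-\gamma_n(y)+\frac{s(1-2z-2\sigma y)}{2n}\,G'(z).
\]
In the limit we obtain $\E\gamma(y+\xi)-\gamma(y)+\tau=0$. Hence the continuous function $u(y):=\gamma(y)+\tau y^2$ satisfies
\[
\E u(y+\xi)=u(y),\qquad|u(y)|\le cy^2,\quad y\in\R.
\]
As a tempered distribution, its Fourier transform satisfies $(1-e^{-t^2/2})\,\widehat u=0$, and so it is supported at the origin. Therefore $u$ is a polynomial. The bound forces $u(y)=\alpha y^2$, and then the equation forces $\alpha=0$. Thus $\gamma(y)=-\tau y^2$.

Define $r$ on $[0,1]$ by
\[
G(t)=G(z)+G'(z)(t-z)-\frac{\tau}{\sigma^2}(t-z)^2+r(t).
\]
Then $r(z+\sigma y)=\gamma_n(y)+\tau y^2$ tends to $0$ locally uniformly and is bounded in absolute value by $cy^2$. Since the sixth moments of $\xi_n(0)$ are bounded, $\E\,r(X_n(z))^2\to0$. By \eqref{kraw}, $\sigma^2(T_nr)''(z)\to0$.

The operator $T_n$ maps linear functions to linear functions, and it maps $t^2$ to a quadratic with second derivative $2(n-s)(n-s-1)/n^2$. Hence $\sigma^2(T_nG)''(z)\to-2\tau$. By \eqref{small}, also $\sigma^2G''(z)\to-2\tau$. Together with \eqref{drift} this gives
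\[
\frac{DG(z)}n=\sigma^2G''(z)+\frac{s(1-2z)}n\,G'(z)\to-2\tau+2\tau=0.\qedhere
\]
\end{proof}

\section{Proof of the estimates of the rate of convergence}

The plan is to find a function $v$ whose error under the linear operator $B_n$ nearly coincides with the error of $f$ under $\cB_n$. We build it from the functions
\begin{equation}\label{defw}
w_k:=\sum_{N=0}^\infty S^N\pi_k,\quad k=1,\dots,s.
\end{equation}

\begin{lem}\label{lemw}
The functions $w_k$ are infinitely differentiable on $[0,\infty)$, $w_k(0)=0$, $w_k=Sw_k+\pi_k$, and
\begin{equation}\label{estw}
|w_k^{(m)}(y)|\le c\,(1+y)^{-m},\quad y\ge0,\ m=0,\dots,s+2.
\end{equation}
\end{lem}

\begin{proof}
Let $\Phi_N$ be the $N$-th iterate of $z\mapsto e^{z-1}$, with $\Phi_0(z)=z$. By induction,
\[
\sum_{k\ge0}z^kS^N\pi_k(y)=e^{-(1-\Phi_N(z))y},\quad0\le z\le1,
\]
and $\Phi_N(0)=1-t_N$. The function $\Phi_N-\Phi_N(0)$ has non-negative Taylor coefficients and vanishes at $0$. Its value at $1/e$ is $\Phi_{N+1}(0)-\Phi_N(0)=t_N-t_{N+1}=:d_N$. So the coefficient of $z^k$ in its $i$-th power is at most $e^kd_N^i$, and it is zero for $i>k$. Expanding the exponential, we get
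\[
S^N\pi_k(y)=e^{-t_Ny}\sum_{i=1}^kc_{N,k,i}\,y^i,\qquad0\le c_{N,k,i}\le e^kd_N^i.
\]
Since $d_N\le t_N^2/2\le t_N/2$, it follows that
\[
0\le S^N\pi_k(y)\le c\,d_N\,y\,e^{-t_Ny/2},\qquad|(S^N\pi_k)^{(m)}(y)|\le c_m\,d_N\,t_N^{m-1}e^{-t_Ny/2}
\]
for $m\ge1$, with $c_m$ depending only on $s$ and $m$. As $\sum d_N=1$, the series \eqref{defw} and all its differentiated series converge locally uniformly.

The intervals $[t_{N+1},t_N]$ have lengths $d_N$ and fill $(0,1]$, and on each of them $t\le t_N\le2t$. Hence
\[
0\le w_k(y)\le c\,y\int_0^1e^{-ty/2}\,dt,\qquad|w_k^{(m)}(y)|\le2^{m-1}c_m\int_0^1t^{m-1}e^{-ty/2}\,dt.
\]
This gives \eqref{estw} and $w_k(0)=0$. The identity $w_k=Sw_k+\pi_k$ follows by monotone convergence.
\end{proof}

\begin{lem}\label{lemh}
The matrix $A:=(\delta_{jk}+w_k(j))_{j,k=1}^s$ is invertible. Let $\eta=(\eta_k)$ solve $A\eta=(1,2,\dots,s)^T$. Then
\begin{equation}\label{formh}
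h(y):=y-\sum_{k=1}^s\eta_kw_k(y)
\end{equation}
is the only solution of \eqref{defh}. It extends to an entire function and is positive on $(0,\infty)$. Moreover, $h(k)=\eta_k$ for $k=1,\dots,s$, and $h^{(i)}(0)=0$ for $i=0,\dots,s$. The function $H:=h^{(s)}$ is bounded on $[0,\infty)$ and is not identically zero, and $|H'(y)|\le c/(1+y)$.
\end{lem}

\begin{proof}
Put $S_0u:=\sum_{k>s}u(k)\pi_k$. If $u$ is bounded and $u=S_0u$, then $u(0)=0$ and $|u|\le S|u|$, so $u=0$ by Lemma~\ref{max}. This proves the uniqueness in \eqref{defh}.

Suppose that $A\zeta=\alpha(1,\dots,s)^T$, and put $u(y):=\alpha y-\sum_k\zeta_kw_k(y)$. Then $u(0)=0$ and $u(j)=\zeta_j$ for $j=1,\dots,s$. Since $S$ preserves linear functions, $Su-u=\sum_{k=1}^s\zeta_k\pi_k$; that is, $u=S_0u$. If $\alpha=0$, then $u$ is bounded, so $u=0$ and $\zeta=0$. Hence $A$ is invertible. Taking $\alpha=1$, we see that $h$ solves \eqref{defh} and that $h(k)=\eta_k$.

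The negative part $h^-$ is bounded, $h^-(0)=0$, and $h^-\le S_0h^-\le Sh^-$. By Lemma~\ref{max}, $h\ge0$. Since $h(k)>0$ for large $k$, the series in \eqref{defh} shows that $h>0$ on $(0,\infty)$. It also shows that $h$ is entire and has a zero of order at least $s+1$ at the origin. Therefore $H\not\equiv0$. The bounds on $H$ follow from \eqref{estw}.
\end{proof}

Let $f$ be admissible, $n\ge2s+2$, and $F:=f^{(s)}$. We set
\[
g(y):=n^s(f-\ell_0)(y/n),\qquad\beta_k:=g(k),\quad k=1,\dots,s,\qquad a:=\beta_1/\eta_1.
\]
Let $\bar\beta_k$ and $\bar a$ be the same quantities for the function $f(1-x)$. Then
\begin{equation}\label{Fn}
f_n^{(s)}(x)=F(x)-aH(nx)-(-1)^s\bar aH(n-nx).
\end{equation}
By admissibility, $g^{(i)}(0)=0$ for $i=0,\dots,s$, and $g^{(s)}(y)=F(y/n)-F(0)$. Hence, by Taylor's formula,
\begin{equation}\label{beta}
|\beta_k|,\ |\bar\beta_k|\le s^{s+1}\omega_1(F,n^{-1}).
\end{equation}
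It follows that
\begin{equation}\label{fnf}
\|f_n^{(s)}-F\|\le c\,(|a|+|\bar a|)\le c\,\omega_1(F,n^{-1}),\qquad\Omega_n(f_n^{(s)})\le c\,\Omega_n(F).
\end{equation}
For $n\ge n_f$ we have $|\beta_k|,|\bar\beta_k|<1/2$ and $|a|,|\bar a|\le c$. Finally, we put $W_k(x):=n^{-s}w_k(nx)$ and
\[
v(x):=f(x)+\sum_{k=1}^s\big(\beta_kW_k(x)+\bar\beta_kW_k(1-x)\big).
\]

The next two results relate $v$ to $\cB_n(f)$ and to $f_n$.

\begin{thm}\label{lin}
If $f$ is admissible and $n\ge n_f$, then
\[
\big|\,\cE_n(f)-\|(B_nv)^{(s)}-v^{(s)}\|\,\big|\le\frac cn.
\]
\end{thm}

\begin{thm}\label{red}
If $f$ is admissible and $n\ge n_f$, then
\[
\Omega_n(v^{(s)})+\frac1n\sim\Omega_n(f_n^{(s)})+\frac1n.
\]
\end{thm}

\begin{proof}[Proof of Theorem~\ref{main}]
If $s\ge2$, then $F(0)=0$, and so $|v^{(s)}(0)|\le c$. Thus for every $s$ we have $\kappa\|v^{(s)}\|/n\le\omega_1(v^{(s)},n^{-1})+c/n$. Applying \eqref{dirB} and Theorem~\ref{typeA} to $v$, we get
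\[
\|(B_nv)^{(s)}-v^{(s)}\|+\frac1n\sim\Omega_n(v^{(s)})+\frac1n.
\]
Theorems~\ref{lin} and \ref{red} complete the proof.
\end{proof}

For Theorem~\ref{lin} we need to compare $B_n$ with $S$.

\begin{lem}\label{lemP}
Let $n\ge2s$ and $|\Delta^su(k)|\le1/(k+1)$ for all $k\ge0$. Then
\[
\left|n^{-s}\Big(\sum_{k=0}^nu(k)p_{n,k}\Big)^{(s)}(x)-(Su)^{(s)}(nx)\right|\le\frac cn,\quad x\in[0,1].
\]
\end{lem}

\begin{proof}
Put $N:=n-s$ and $y:=nx$, and let $p_{M,k}:=0$ for $k>M$. By \eqref{der}, \eqref{derS} and $1-\lambda_n\le c/n$, it is enough to show that
\[
\Sigma:=\sum_{k\ge0}\frac{|p_{N,k}(x)-\pi_k(y)|}{k+1}\le\frac cn.
\]
We use the inequality $\sum_k|p_{M,k}(x)-\pi_k(Mx)|\le2x$, valid for all $M\in\N_+$ and $x\in[0,1]$ \cite[Theorem 1]{Ba-Ha}. Since $\sum_k|\pi_k'|\le2$, it implies
\[
\sum_k|p_{M,k}(x)-\pi_k(y)|\le cx,\quad M=N,\,N+1.
\]
If $y\le1$, this gives $\Sigma\le c/n$ at once. If $y>1$, we use the identities
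\[
\frac{p_{N,k}(x)}{k+1}=\frac n{N+1}\,\frac{p_{N+1,k+1}(x)}y,\qquad\frac{\pi_k(y)}{k+1}=\frac{\pi_{k+1}(y)}y.
\]
They give $\Sigma\le y^{-1}\big(cx+(s-1)/(N+1)\big)\le c/n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{lin}]
Write $\cB_n(f)=\sum_kb(k)p_{n,k}$. For $1\le k\le s$,
\[
f\left(\frac kn\right)\binom nk=\ell_0\left(\frac kn\right)\binom nk+\beta_k\,n^{-s}\binom nk.
\]
The first term on the right is the integer $f(0)\binom nk+f'(0)\binom{n-1}{k-1}$. The second is less than $1/2$ in absolute value, and in the case of $\widetilde B_n$ it is non-negative by \eqref{onesided}. So for both operators
\begin{equation}\label{round}
b(k)=\ell_0(k/n)=f(k/n)-n^{-s}\beta_k,\quad k=1,\dots,s.
\end{equation}
Likewise $b(n-k)=f(1-k/n)-n^{-s}\bar\beta_k$. Also $b(0)=f(0)$ and $b(n)=f(1)$. For $s<k<n-s$ we have $|b(k)-f(k/n)|\le\binom n{s+1}^{-1}\le cn^{-s-1}$. By \eqref{der}, it follows that
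\begin{equation}\label{l1}
\Big\|\Big(\cB_n(f)-B_nf+n^{-s}\sum_{k=1}^s(\beta_kp_{n,k}+\bar\beta_kp_{n,n-k})\Big)^{(s)}\Big\|\le\frac cn.
\end{equation}

Next, fix $k\in\{1,\dots,s\}$ and let $u(j):=w_k(j)+\delta_{jk}$. By Lemma~\ref{lemw}, $|\Delta^su(j)|\le c/(j+1)$ and $Su=w_k$. So Lemma~\ref{lemP} gives
\begin{equation}\label{l2}
\|(B_nW_k+n^{-s}p_{n,k}-W_k)^{(s)}\|\le\frac cn.
\end{equation}
By reflection, the same holds with $W_k(1-x)$ and $p_{n,n-k}$ in place of $W_k(x)$ and $p_{n,k}$. The numbers $\beta_k$ and $\bar\beta_k$ are bounded, so \eqref{l1} and \eqref{l2} show that the $s$-th derivatives of $\cB_n(f)-f$ and $B_nv-v$ differ by at most $c/n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{red}]
By \eqref{formh}, the function $v-f_n$ differs from
\[
\sum_{k=1}^s\big((\beta_k-a\eta_k)W_k(x)+(\bar\beta_k-\bar a\eta_k)W_k(1-x)\big)
\]
by a linear function. Since $\|W_k^{(s)}\|\le c$ and $\Omega_n$ vanishes on constants,
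\[
|\Omega_n(v^{(s)})-\Omega_n(f_n^{(s)})|\le c\max_k\big(|\beta_k-a\eta_k|+|\bar\beta_k-\bar a\eta_k|\big).
\]
In view of the symmetry, it is enough to prove that for $k=1,\dots,s$
\begin{align}
|\beta_k-a\eta_k|&\le c\,\big(\omega_1(f_n^{(s)},n^{-1})+n^{-1}\big),\label{r1}\\
|\beta_k-a\eta_k|&\le c\,\big(\omega_1(v^{(s)},n^{-1})+n^{-1}\big).\label{r2}
\end{align}

Let $0\le y\le s$. By \eqref{Fn},
\[
f_n^{(s)}(y/n)-f_n^{(s)}(0)=g^{(s)}(y)-aH(y)-(-1)^s\bar a\,\big(H(n-y)-H(n)\big).
\]
The last term is at most $c/n$ in absolute value by Lemma~\ref{lemh}. Hence
\begin{equation}\label{local}
|F(y/n)-F(0)-aH(y)|\le c\,\big(\omega_1(f_n^{(s)},n^{-1})+n^{-1}\big),\quad0\le y\le s.
\end{equation}
The left side is $|(g-ah)^{(s)}(y)|$, and the lower derivatives of $g-ah$ vanish at $0$. Integrating $s$ times, we get \eqref{r1}.

To prove \eqref{r2}, put $\varepsilon:=\omega_1(v^{(s)},n^{-1})+n^{-1}$ and $q:=g+\sum_k\beta_kw_k$. We have
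\[
q^{(s)}(y)=v^{(s)}(y/n)-F(0)-(-1)^s\sum_k\bar\beta_kw_k^{(s)}(n-y).
\]
So \eqref{estw} gives $|q^{(s)}(y)-q^{(s)}(0)|\le c\varepsilon$ on $[0,s]$. Let $P$ be the Taylor polynomial of $q$ of degree $s$ at $0$. Then $P(0)=0$ and $|q-P|\le c\varepsilon$ on $[0,s]$.

The sequence $u(j):=\sum_k\beta_k(w_k(j)+\delta_{jk})$ coincides with $q(j)$ for $j=0,\dots,s$, and $Su=\sum_k\beta_kw_k=q-g$. By \eqref{derS} and $g^{(i)}(0)=0$, we get
\[
\Delta^iq(0)=q^{(i)}(0),\quad i=0,\dots,s.
\]
Therefore $|\Delta^iP(0)-P^{(i)}(0)|\le c\varepsilon$. For $1\le i\le s-1$,
\[
\Delta^iP(0)-P^{(i)}(0)=\frac i2\,P^{(i+1)}(0)+\sum_{m=i+2}^sc_{i,m}P^{(m)}(0),
\]
where the $c_{i,m}$ depend only on $i$ and $m$. Taking $i=s-1,s-2,\dots,1$ in turn, we find that $|P^{(m)}(0)|\le c\varepsilon$ for $m=2,\dots,s$. (If $s=1$, this step is void.)

Thus, with $\alpha:=P'(0)$, we have $|q(j)-\alpha j|\le c\varepsilon$ for $j=1,\dots,s$. The vector with entries $q(j)-\alpha j$ is $A(\beta-\alpha\eta)$, and $A$ is an invertible matrix depending only on $s$. Hence $|\beta_k-\alpha\eta_k|\le c\varepsilon$ for all $k$. For $k=1$ this gives $|a-\alpha|\le c\varepsilon$, and \eqref{r2} follows.
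\end{proof}

\section{Optimality of the estimates}

We first show that the boundary layers in Theorem~\ref{main} cannot be omitted.

\begin{proof}[Proof of Theorem~\ref{gain}]
Fix $\chi\in C^\infty[0,1]$ with $\chi\ge0$, $\chi=1$ on $[0,1/3]$ and $\chi=0$ on $[2/3,1]$. For $n\ge2s+2$ put
\[
u_n(x):=n^{-s}h(nx)\chi(x),\qquad R_n(x):=u_n^{(s)}(x)-H(nx).
\]
By \eqref{estw} and \eqref{formh}, the derivatives of $n^{-s}h(nx)$ of orders $0,\dots,s+2$ are bounded on $[1/3,1]$, uniformly in $n$. Also $R_n=0$ on $[0,1/3]$. So $R_n$, $R_n'$ and $R_n''$ are uniformly bounded. Hence $\|u_n^{(s)}\|\le c$ and, by \eqref{smooth}, $\Omega_n(R_n)\le c/n$.

We choose integers $2s+2\le m_1<m_2<\cdots$ inductively, writing
\[
\varepsilon_j:=\sqrt{\delta_{m_j}},\qquad A_j:=\sum_{i<j}\varepsilon_i\big(\|u_{m_i}^{(s+1)}\|+\|u_{m_i}^{(s+2)}\|\big).
\]
We take $m_1$ with $\varepsilon_1\le1$. For $j\ge2$ we take $m_j$ so large that
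\[
M_{m_j}\ge j\,(A_j+1),\qquad\varepsilon_j\le\min\{\varepsilon_{j-1}/2,\ 1/m_{j-1}\}.
\]
Set $f:=\sum_j\varepsilon_ju_{m_j}$. Then $f\in C^s[0,1]$ and $f\ge0$, and $f,f',\dots,f^{(s)}$ vanish at $0$ and $1$. So $f$ is admissible for both operators.

Let $n=m_j\ge n_f$. The map $f\mapsto f_n^{(s)}$ is linear, and it sends $u_n$ to $R_n$. We split the series into the parts $i<j$, $i=j$ and $i>j$, and we apply \eqref{fnf} to the first and the last of them. With \eqref{smooth} this gives
\[
\Omega_n(f_n^{(s)})\le c\Big(\frac{A_j}n+\frac{\varepsilon_j}n+\sum_{i>j}\varepsilon_i\Big)\le\frac{c\,(A_j+1)}n.
\]
By Theorem~\ref{main}, $\cE_n(f)\le cM_n/(jn)$. On the other hand, all terms of the series are non-negative, so \eqref{beta} gives
\[
h(1)\sqrt{\delta_n}\le n^sf(1/n)\le s^{s+1}\omega_1(f^{(s)},n^{-1}).
\]
Both required inequalities follow for all large $j$.
\end{proof}

The reason for Theorem~\ref{two} is that the boundary layers belonging to two different degrees cannot imitate each other.

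\begin{proof}[Proof of Theorem~\ref{two}]
Let $a_n$ and $a_m$ be the values of $a$ for the degrees $n$ and $m$. Put $r:=m/n\in(1,2]$ and $\varepsilon:=\cE_n(f)+\cE_m(f)+1/n$. By \eqref{local} and Theorem~\ref{main}, for $0\le y\le1/2$ both $a_nH(y)$ and $a_mH(ry)$ differ from $F(y/n)-F(0)$ by at most $c\varepsilon$. Hence
\begin{equation}\label{pair}
|(a_n-a_m)H(y)-(r-1)a_mH_r(y)|\le c\varepsilon,\quad0\le y\le1/2,
\end{equation}
where $H_r(y):=(H(ry)-H(y))/(r-1)$. With $H_1(y):=yH'(y)$, the map $r\mapsto H_r$ is continuous from $[1,2]$ to $C[0,1/2]$.

The entire function $H$ is bounded on $[0,\infty)$, vanishes at $0$ and is not identically zero. So it is not a monomial, and at least two of its Taylor coefficients are non-zero. The $j$-th coefficient of $H_r$ is that of $H$ multiplied by $1+r+\dots+r^{j-1}$, and this factor strictly increases with $j$. Therefore $H$ and $H_r$ are linearly independent on $[0,1/2]$ for each $r\in[1,2]$. By compactness,
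\[
|\mu|+|\nu|\le c\max_{0\le y\le1/2}|\mu H(y)+\nu H_r(y)|,\quad\mu,\nu\in\R,\ r\in[1,2].
\]
Now \eqref{pair} gives $|a_n-a_m|+(r-1)|a_m|\le c\varepsilon$, whence $|a_n|\le c\varepsilon/(r-1)$. By symmetry the same bound holds for $\bar a_n$. Using \eqref{fnf} and Theorem~\ref{main}, we conclude that
\[
\Omega_n(F)\le\Omega_n(f_n^{(s)})+c\,(|a_n|+|\bar a_n|)\le\frac{c\,\varepsilon}{r-1}.
\]
The last assertion follows by taking $m=2n$ and combining this with Theorem~\ref{main}, \eqref{fnf} and $\Omega_{2n}\le\Omega_n$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
(a) If $\cE_n(f)=O(\psi_n)$, then $f$ is admissible by \cite[Section 3]{Dr:Int}. For admissible $f$, the equivalence follows from the last assertion of Theorem~\ref{two}.

(b) By the monotonicity of the moduli, $\Omega_n(F)=O(1/n)$ means that $\omega_1(F,t)=O(t)$ and $\omega_\varphi^2(F,t)=O(t^2)$. The first relation says that $F$ is Lipschitz. The second holds if and only if $F'\in AC_{loc}(0,1)$ and $\varphi^2F''\in L_\infty[0,1]$ \cite[Theorem 4.2.1]{Di-To}. So (b) is (a) with $\psi_n=1/n$.

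(c) By Theorem~\ref{main}, there is $M$ such that $\Omega_n(f_n^{(s)})\le M/n$ for infinitely many $n$. Fix a small $t>0$, and take such an $n\ge t^{-2}$. We use $\omega_1(F,\lambda t)\le2\lambda\,\omega_1(F,t)$ and $\omega_\varphi^2(F,\lambda t)\le c\lambda^2\omega_\varphi^2(F,t)$ for $\lambda\ge1$ \cite[Theorem 4.1.2]{Di-To}. They give
\[
\omega_1(f_n^{(s)},t)\le2Mt,\qquad\omega_\varphi^2(f_n^{(s)},t)\le cMt^2.
\]
By \eqref{fnf}, $f_n^{(s)}\to F$ uniformly. So $F$ satisfies the same inequalities, and \eqref{sat} follows as in (b).
\end{proof}

\begin{rem}\label{rem}
Let $f$ be admissible and not linear. Then both $n\,\Omega_n(f_n^{(s)})$ and $n\,\cE_n(f)$ have a positive lower limit. Consequently, the ratio $\cE_n(f)/\Omega_n(f_n^{(s)})$ lies, for large $n$, between two positive constants depending on $f$.

For the first quantity, note that $F$ is not constant and that
\[
n\,\Omega_n(f_n^{(s)})\ge\max f_n^{(s)}-\min f_n^{(s)}\to\max F-\min F.
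\]
For the second we use the parabola argument of Baj\v sanski and Bojani\'c \cite{Ba-Bo}. Let $\ell$ be the linear function that agrees with $f$ at $0$ and $1$, and let $M:=\|f-\ell\|>0$. For a suitable sign, the function $u:=\pm(f-\ell)-M\varphi^2$ attains a positive maximum at some $x_0\in(0,1)$. From $B_nu(x_0)\le u(x_0)$ and $B_n(\varphi^2)=(1-1/n)\varphi^2$ we get $|B_nf(x_0)-f(x_0)|\ge M\varphi^2(x_0)/n$. Further,
\[
|B_nf(x_0)-\cB_n(f)(x_0)|\le n\max\{x_0,1-x_0\}^n=o(1/n).
\]
Finally, by \eqref{round}, the derivatives of $\cB_n(f)-f$ of orders $0,\dots,s-1$ vanish at $0$ for $n\ge n_f$. Hence $\cE_n(f)\ge\|\cB_n(f)-f\|\ge M\varphi^2(x_0)/n-o(1/n)$.
\end{rem}

\begin{thebibliography}{99}

\bibitem{Ad-Ca}
J. A. Adell, D. C\'ardenas-Morales, Strong converse inequalities for Bernstein polynomials with explicit asymptotic constants, 2024, arXiv:2409.03382.

\bibitem{At-Ne}
K. B. Athreya, P. E. Ney, Branching Processes, Springer-Verlag, Berlin, 1972.

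\bibitem{Ba-Bo}
B. Baj\v sanski, R. Bojani\'c, A note on approximation by Bernstein polynomials, Bull. Amer. Math. Soc. 70 (1964), 675--677.

\bibitem{Ba-Ha}
A. D. Barbour, P. Hall, On the rate of Poisson convergence, Math. Proc. Cambridge Philos. Soc. 95 (1984), 473--480.

\bibitem{Di-Iv}
Z. Ditzian, K. G. Ivanov, Strong converse inequalities, J. Anal. Math. 61 (1993), 61--111.

\bibitem{Di-To}
Z. Ditzian, V. Totik, Moduli of Smoothness, Springer-Verlag, New York, 1987.

\bibitem{Dr:2015}
B. R. Draganov, Strong estimates of the weighted simultaneous approximation by the Bernstein and Kantorovich operators and their iterated Boolean sums, J. Approx. Theory 200 (2015), 92--135.

\bibitem{Dr:2018}
B. R. Draganov, An exact strong converse inequality for the weighted simultaneous approximation by the Bernstein operator, in: Constructive Theory of Functions, Sozopol 2016, Marin Drinov Academic Publishing House, Sofia, 2018, pp.~75--97.

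\bibitem{Dr:Int}
B. R. Draganov, Simultaneous approximation by Bernstein polynomials with integer coefficients, J. Approx. Theory 237 (2019), 1--16.

\bibitem{Dr:Conv}
B. R. Draganov, Converse estimates for the simultaneous approximation by Bernstein polynomials with integer coefficients, 2019, arXiv:1904.09417.

\bibitem{Go-Zh}
H. H. Gonska, X.-L. Zhou, The strong converse inequality for Bernstein-Kantorovich operators, Comput. Math. Appl. 30 (1995), 103--128.

\bibitem{Ka}
L. V. Kantorovich, Some remarks on the approximation of functions by means of polynomials with integer coefficients, Izv. Akad. Nauk SSSR, Ser. Mat. 9 (1931), 1163--1168 (in Russian).

\bibitem{Kn-Zh}
H.-B. Knoop, X.-L. Zhou, The lower estimate for linear positive operators (II), Results Math. 25 (1994), 315--330.

\bibitem{Sa}
C. Sang\"uesa, Lower estimates for centered Bernstein-type operators, Constr. Approx. 18 (2002), 145--159.

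\bibitem{Si}
L. Simon, Schauder estimates by scaling, Calc. Var. Partial Differential Equations 5 (1997), 391--407.

\bibitem{To}
V. Totik, Approximation by Bernstein polynomials, Amer. J. Math. 116 (1994), 995--1018.

\end{thebibliography}

\end{document}
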